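\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\f}{\varphi}

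\begin{document}
\title{On the automorphisms of Chow varieties and Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14C05; Secondary 14J50, 14H10}
\keywords{Chow variety, Hilbert scheme, stable map, automorphism}
\maketitle

\section*{Introduction}
The Chow variety $\Chow_{k,d}(\P^r)$ of effective $k$-cycles of degree
$d$, the Hilbert scheme $\Hilb(\P^r)$ and, for curves, the Kontsevich
space $\Mb_{g,n}(\P^r,d)$ are the standard compact parameter spaces of
projective geometry. The group $\PGL_{r+1}$ acts on each of them and on
each of their irreducible components. The {\em automorphism problem}
asks whether there are any further symmetries, and more generally
whether two different parameter spaces can be isomorphic. For linear
subspaces the automorphisms were found by Chow in \cite{Ch}:

\begin{theoremn}
Every automorphism of the Grassmannian of $k$-planes in $\P^r$ is
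induced by a projectivity or, if $r=2k+1$, by a correlation.
\end{theoremn}

Nothing similar holds for hypersurfaces of degree $d\geq 2$, which form
a projective space with a much larger group. So the problem concerns
subvarieties of degree and codimension at least two.

For points there are general results: see Shein \cite{Sh} for symmetric
powers, and Belmans, Oberdieck and Rennemo \cite{BOR} for Hilbert
schemes of points on surfaces and of two points on $\P^r$. In positive
dimension the results we are aware of concern particular spaces.
After the determination of $\Aut(\Mb_{0,n})$ by Bruno and Mella
\cite{BM} and of $\Aut(\Mb_{g,n})$ by Massarenti \cite{Ma1}, Massarenti
\cite{Ma2} computed $\Aut(\Mb_{0,n}(\P^1,1))$, and the identity component
of $\Aut(\Mb_{0,n}(\P^r,r))$ for $r\geq 3$ and $n\geq r+2$. Some spaces
of conics are treated in \cite{CCM} and \cite{FMW}. These computations
start from an explicit birational model or from the cones of divisors.
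No such description is available for an arbitrary component, and by
Vakil's theorem \cite{Va} the Hilbert scheme of smooth curves already
has essentially arbitrary singularities.

In this paper we solve the problem without describing the parameter
space. By a {\em family} we mean an irreducible closed subvariety of one
of the spaces above which is stable under $\PGL_{r+1}$. Every
irreducible component, with its reduced structure, is a family, and so
is every orbit closure. A family of cycles or of subschemes is
{\em admissible} if its general member is an integral subvariety of
degree at least two and codimension at least two. Our main result is the
following.

\begin{theoremn}\label{A}
Every isomorphism between the normalizations of two admissible families
of cycles, in $\P^r$ and in $\P^{r'}$, is induced by a projectivity
$\P^r\to\P^{r'}$. In particular, an admissible family of cycles and its
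normalization have automorphism group $\PGL_{r+1}$, and two distinct
admissible families of cycles in $\P^r$ are never isomorphic.
\end{theoremn}

The normalization of a component with reducible general member may have
more automorphisms, see Example \ref{ex}. They do not extend to the
whole Chow variety:

\begin{theoremn}\label{B}
If $1\leq k\leq r-2$ and $d\geq 2$, then
$\Aut(\Chow_{k,d}(\P^r))=\PGL_{r+1}$.
\end{theoremn}

There is no formal reason why an isomorphism between components of
Hilbert schemes should respect the cycle map. In Section
\ref{sec:hilb} we overcome this for varieties that are not covered by
lines.

\begin{theoremn}\label{C}
Let $M\subset\Hilb(\P^r)$ and $M'\subset\Hilb(\P^{r'})$ be admissible
families, with normalizations $\hM$ and $\hM'$. Then:
\begin{itemize}
\item[(i)] $\Aut^0(M)=\Aut^0(\hM)=\PGL_{r+1}$;
\item[(ii)] if the general members of $M$ and $M'$ are not covered by
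lines, every isomorphism $\hM\to\hM'$ is induced by a projectivity. In
particular $\Aut(M)=\Aut(\hM)=\PGL_{r+1}$.
\end{itemize}
\end{theoremn}

Part (ii) applies, for $r\geq 3$, to every component whose general member
is an integral curve other than a line, whatever its degree and genus.
It also applies to all admissible families of non-uniruled varieties. We
do not know whether the hypothesis on lines can be removed.

Section \ref{sec:maps} deals with stable maps of arbitrary genus.

\begin{theoremn}\label{D}
Let $r\geq 3$, $d\geq 2$, and let $M$ be an irreducible component of
$\Mb_{g,n}(\P^r,d)$ whose general member has smooth domain and is
birational onto its image. Then
$$\Aut(M)=\Aut(\hM)=\PGL_{r+1}\times S_n.$$
Every isomorphism between the normalizations of two such components,
for possibly different $(g,n,r,d)$, is induced by a projectivity and a
bijection of the markings.
\end{theoremn}

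The proofs have two parts. First we show that every vector field on an
admissible family of cycles comes from $\P^r$. Codimension two is used
here: it forces a suitable weight vector to annihilate a discriminant,
and hence to lift to the cover which orders the points of a linear
section. It follows that isomorphisms are equivariant, up to an
automorphism of the group. Then we recover a member of the family from
the indeterminacy of its limits under one-parameter subgroups.

Several tools are borrowed. The recovery of points from a Chow form goes
back to Kronecker and to Chow and van der Waerden, see \cite{GKZ}. Limits
under one-parameter subgroups are used as in the work of
Bia{\l}ynicki-Birula \cite{BB}. They were studied for Chow forms in
\cite{KSZ}, and for stable maps of genus zero in \cite{Op}. The
filtration in Section \ref{sec:hilb} is a variant of Green's partial
elimination ideals \cite{Gr}.

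\section{Preliminaries}
\label{sec:prel}
The ground field is $\C$. We write $\P=\P^r$, with coordinates
$x_0,\ldots,x_r$, and $G=\PGL_{r+1}$, with Lie algebra $\mathfrak g$.
We refer to \cite[Chapter I]{Ko} for Chow varieties, Hilbert schemes and
the cycle map over a normal base, and to \cite{FP} for the coarse moduli
space $\Mb_{g,n}(\P,d)$. Chow varieties and families carry the reduced
structure. The action of $G$ on a family $M$ lifts to the normalization
$\hM$. For a member $m$ we denote by $|m|\subset\P$ its support, or its
image if $m$ is a stable map. Since $G$ is simple, it acts faithfully on
every admissible family.

The Chow form $F_Y(\ell_0,\ldots,\ell_k)$ of a $k$-cycle $Y$ is a
polynomial in $k+1$ linear forms, which vanishes exactly when they have
a common zero on $|Y|$. Its coefficients are the homogeneous coordinates
of $Y$ in the Chow variety, see \cite[Chapters 3 and 4]{GKZ}. For an
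invertible matrix $h$ we have
\begin{equation}\label{eq:chow}
F_{hY}(\ell_0,\ldots,\ell_k)=F_Y(\ell_0\circ h,\ldots,\ell_k\circ h).
\end{equation}
The right hand side is defined for every matrix $h$, and it is a nonzero
polynomial whenever $\P(\ker h)\cap|Y|=\emptyset$.

For a projective scheme $X$, the identity component $\Aut^0(X)$ is an
algebraic group whose Lie algebra is the space of vector fields on $X$,
that is, of derivations of $\O_X$, see \cite{MO}. It acts on the
normalization of every irreducible component of $X$. We will use
Blanchard's lemma, \cite[Proposition 4.2.1]{BSU}:

\begin{theorem}\label{blanchard}
Let $c:X\to X'$ be a morphism of projective varieties with
$c_*\O_X=\O_{X'}$. There is a unique action of $\Aut^0(X)$ on $X'$ for
which $c$ is equivariant.
\end{theorem}

For $0\leq j\leq r-1$ let
$$L_j=\{x_{j+1}=\cdots=x_r=0\},\qquad
\Lambda_j=\{x_0=\cdots=x_j=0\},$$
and let $\lambda_j(s)\in G$ multiply $x_{j+1},\ldots,x_r$ by $s$. Both
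subspaces are pointwise fixed, and as $s\to0$ the map $\lambda_j(s)$
tends to the projection from $\Lambda_j$ onto $L_j$. We write $p$ for
the point $\Lambda_{r-1}$.

\begin{definition}
Let $m$ be a point of a projective scheme $X$ with an action of $G$. We
denote by $R_j(m)$ the set of $h\in G$ such that the rational map
$$\A^1\times G\dashrightarrow X,\qquad (s,h)\mapsto\lambda_j(s)hm,$$
is regular at $(0,h)$.
\end{definition}

\begin{remark}\label{rem:finite}
Since $\A^1\times G$ is normal, $R_j(m)$ does not change if $m$ is
replaced by its image under a finite equivariant morphism. The same is
true of the identity component of the stabilizer of $m$. Hence both are
preserved by equivariant isomorphisms between normalizations of
families.
\end{remark}

\begin{lemma}\label{lem:proj}
Let $m$ be a cycle, a subscheme or a stable map, and assume
$\dim|m|\leq j$. Then
$$R_j(m)\subseteq\{h\in G:\ h|m|\cap\Lambda_j=\emptyset\},$$
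and equality holds for cycles and for stable maps. In particular, in
these two cases $R_{r-1}(m)$ determines $|m|$.
\end{lemma}
\begin{proof}
Let $O$ be the set on the right, which is open and dense. For $h\in O$
the limit of $\lambda_j(s)hm$ is supported in $L_j$. This is a closed
condition, so it holds for all $h\in R_j(m)$. On the other hand a point
of $h|m|\cap\Lambda_j$ is fixed by $\lambda_j$, and belongs to the
support of the limit. This proves the inclusion.

For cycles, \eqref{eq:chow} shows that the map is regular on
$\A^1\times O$. For a stable map $f$, the compositions
$\lambda_j(s)hf$ form a family of maps over $\A^1\times O$. They are
stable also for $s=0$, because the projection from $\Lambda_j$ is finite
on $h|f|$. Finally, for $j=r-1$ the condition $h\notin O$ reads
$h^{-1}p\in|m|$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $Y\subset\P$ be an integral subvariety, regarded either as a
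subscheme or as a cycle. If $hY\not\subset\Lambda_0$, then
$h\in R_0(Y)$.
\end{lemma}
\begin{proof}
Let $O\subset G$ be the open set of such $h$, and let $\mathcal S$ be
the graded $\O_O$-algebra whose fiber at $h$ is the homogeneous
coordinate ring of $hY$. It is flat over $O$, and its fibers are domains
containing $\C[x_0]$. Hence it is flat over $\O_O[x_0]$. Its base change
under $x_0\mapsto sx_0$ is flat over $\O_O[s,x_0]$, and so over
$\O_O[s]$. This gives a flat family of subschemes over $\A^1\times O$,
with fiber $\lambda_0(s)hY$ for $s\neq0$. The statement for cycles
follows by applying the cycle map.
\end{proof}

\section{Vector fields on families of cycles}
\label{sec:vf}
In this section $1\leq k\leq r-2$ and $d\geq2$. Let
$U\subset\Chow_{k,d}(\P)$ be the affine open set of cycles disjoint from
$\Lambda_k$. On $U$ we normalize Chow forms by $F_Y(x_0,\ldots,x_k)=1$.

We say that a function has {\em degree} $a\in\Z^{r+1}$, where
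$\sum a_i=0$, if it transforms under the diagonal torus of $G$ like
$x_0^{a_0}\cdots x_r^{a_r}$. A vector field has degree $a$ if it shifts
degrees by $a$. Let $T'$ be the subtorus which scales
$x_{k+1},\ldots,x_r$ and fixes the other coordinates, so that the
$T'$-degree is $(a_{k+1},\ldots,a_r)$.

By \eqref{eq:chow} the action of $T'$ on $U$ extends to the monoid of
matrices
$$\mathrm{diag}(1,\ldots,1,s_{k+1},\ldots,s_r),\qquad s_i\in\C,$$
and the matrix with all $s_i=0$ maps $U$ to the point $v=d\cdot L_k$.
Hence $v$ lies in every family of cycles of this dimension and degree.
Moreover all $T'$-degrees of $\O(U)$ lie in $\N^{r-k}$, and the
functions of $T'$-degree zero are constant.

For $t\in\C^k$ let
$\Pi_t=\{x_1=t_1x_0,\ldots,x_k=t_kx_0\}$. A cycle $Y\in U$ cuts on
$\Pi_t$ a zero-cycle of degree $d$ contained in $\{x_0\neq0\}$. If
$y_{i,l}$ is the value of $x_i/x_0$ at its $l$-th point, then
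\begin{equation}\label{eq:chi}
\begin{split}
\chi_t(z,u)&:=F_Y\Big(zx_0-\sum_{i>k}u_ix_i,\
x_1-t_1x_0,\ \ldots,\ x_k-t_kx_0\Big)\\
&\phantom{:}=\prod_{l=1}^d\Big(z-\sum_{i>k}u_iy_{i,l}\Big).
\end{split}
\end{equation}
The coefficients of $\chi_t$ lie in $\O(U)[t]$.

Let now $M\subset\Chow_{k,d}(\P)$ be a family with reduced general
member. For fixed $t$ we regard the $y_{i,l}$ as algebraic functions on
$M$. Every derivation of $\C(M)$ extends uniquely to them. The
polynomials $\chi_t$, for all $t$, determine $|Y|\cap\{x_0\neq0\}$. This
set is dense in $|Y|$, since every component of $Y$ projects onto $L_k$.
So their coefficients generate $\C(M)$, and we obtain:
\begin{equation}\tag{$*$}
\text{a vector field on $\hM$ which kills all $y_{i,l}$, for all $t$,
is zero.}
\end{equation}

Let $E\in\mathfrak g$ be the vector field of the flow
$x_r\mapsto x_r+sx_0$. It has degree $(1,0,\ldots,0,-1)$, and it
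satisfies $E(y_{r,l})=1$ and $E(y_{i,l})=0$ for $i<r$.

\begin{lemma}\label{lem:key}
Let $M$ be a family of cycles with reduced general member. Let $\xi$ be
a nonzero vector field on $\hM$ of degree $a\neq0$, with
$a_0\geq\cdots\geq a_r$. Then $a=(1,0,\ldots,0,-1)$, and for all $t$ and
$l$
$$\xi(y_{i,l})=0\quad\text{for } k<i<r,\qquad \xi(y_{r,l})\in\C.$$
\end{lemma}
\begin{proof}
Note that $a_r<0$. Let $A$ be the coordinate ring of the preimage of $U$
in $\hM$. Fix $t$, and let $B$ be the integral closure of $A$ in the
field generated over $\C(M)$ by the $y_{i,l}$. By \eqref{eq:chi} all
$y_{i,l}$ lie in $B$.

The ring $A[y_{i,l}]$ is the coordinate ring of an irreducible component
of the variety of ordered factorizations \eqref{eq:chi}. The connected
group $T'$ preserves this component. So $B$ is graded, and the
$T'$-degree of $y_{i,l}$ is the basis vector $e_i$. Since $B$ is a domain
which is integral over the image of $\O(U)$, all its degrees lie in
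$\N^{r-k}$, and its part of degree zero is $\C$.

\begin{claim}
$\xi(B)\subseteq B$.
\end{claim}
\begin{proof}[Proof of the Claim]
Consider the discriminant
$$\delta=\prod_{l\neq l'}(y_{k+1,l}-y_{k+1,l'})\in A.$$
A general translate of a reduced cycle meets $\Pi_t$ in $d$ distinct
points, separated by $x_{k+1}/x_0$. Hence $\delta\neq0$. Since $k+1<r$,
the last entry of the $T'$-degree of $\delta$ is zero. That of
$\xi(\delta)\in A$ would be $a_r<0$, and therefore
$$\xi(\delta)=0.$$

Over $A[1/\delta]$ the $y_{k+1,l}$ are the simple roots of a monic
polynomial. By \eqref{eq:chi} the remaining coordinates are
$$y_{i,l}=-\frac{\partial\chi_t/\partial u_i}{\partial\chi_t/\partial z}
\qquad\text{at } z=y_{k+1,l},\ u=e_{k+1},$$
and the denominator divides $\delta$. Thus $B[1/\delta]$ is \'etale over
$A[1/\delta]$, and it is preserved by $\xi$.

Let $\mathfrak q\subset B$ be a prime of height one containing $\delta$,
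let $\mathfrak p=\mathfrak q\cap A$, and let $\varpi$ be a uniformizer of
$A_{\mathfrak p}$. Write $\delta=w\varpi^b$ with $w$ a unit and $b>0$.
From $\xi(\delta)=0$ we get
$$\frac{\xi(\varpi)}{\varpi}=-\frac{\xi(w)}{bw}\in A_{\mathfrak p}.$$
Hence $\xi$ preserves $A_{\mathfrak p}[\varpi^{1/e}]$ for every $e$. We
are in characteristic zero, so if $e$ is the ramification index, this
ring and $B_{\mathfrak q}$ have the same strict henselization. It follows
that $\xi$ preserves $B_{\mathfrak q}$. Since $B$ is normal, the Claim
follows.
\end{proof}

By uniqueness the extension of $\xi$ is homogeneous, so
$\xi(y_{i,l})$ is an element of $B$ of $T'$-degree
$e_i+(a_{k+1},\ldots,a_r)$. For $i<r$ the last entry is negative, and
$\xi(y_{i,l})=0$. By $(*)$ we then have $\xi(y_{r,l})\neq0$ for some $t$
and $l$. This forces $a_r=-1$ and, as $r-1\geq k+1$, also
$a_{r-1}\geq0$. The entries of $a$ are nonincreasing with sum zero, so
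$a=(1,0,\ldots,0,-1)$. Consequently every $\xi(y_{r,l})$ has
$T'$-degree zero, and is constant.
\end{proof}

\begin{proposition}\label{prop:vf}
Let $X$ be either the normalization of an admissible family
$M\subset\Chow_{k,d}(\P)$, or the whole variety $\Chow_{k,d}(\P)$. Then
$\Aut^0(X)=G$.
\end{proposition}
\begin{proof}
We first note that every irreducible component $M$ of the Chow variety
has reduced general member. Indeed, write the general member as a sum of
integral cycles. Then $M$ is contained in the image, under the sum map,
of a product of families with integral general members. By maximality
it equals this image, and the summands can be translated independently.

The vector fields on $X$ form a finite dimensional representation of
$G$ containing $\mathfrak g$. An invariant vector field generates a
group of equivariant automorphisms. By Lemma \ref{lem:proj} these
preserve the support of every cycle. Since reduced cycles are dense,
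they are trivial. So there are no nonzero invariant vector fields.

Every nontrivial irreducible subrepresentation contains a nonzero vector
of nonzero degree. After permuting the coordinates, it contains one,
say $\xi$, whose degree $a$ satisfies $a_0\geq\cdots\geq a_r$. By Lemma
\ref{lem:key}, applied to a component on which $\xi$ is nonzero, $\xi$
has the same degree as $E$. It is enough to show that $\xi\in\C E$.

Suppose that $X=\hM$, with $M$ admissible. The incidence set in
$M\times\P$ has a unique irreducible component $I$ dominating $M$. The
equivariant map $I\to\P$ is a fiber bundle, and its fibers are
irreducible because the stabilizer of a point of $\P$ is connected. So
the preimage of $\Pi_t$ in $I$ is irreducible, which means that the $d$
points in \eqref{eq:chi} are conjugate over $\C(M)$. The extension of
$\xi$ commutes with the Galois group. Hence the constant
$c(t)=\xi(y_{r,l})$ does not depend on $l$. Now write
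$$\sum_{l=1}^d y_{r,l}=\sum_\nu\tau_\nu t^\nu,\qquad\tau_\nu\in\O(U).$$
For every $t$ the function $\sum\xi(\tau_\nu)t^\nu=d\,c(t)$ is constant
on $\hM$, so each $\xi(\tau_\nu)$ is constant. But $\xi(\tau_\nu)$ has the
degree of $\prod_{i=1}^k(x_i/x_0)^{-\nu_i}$, and therefore vanishes for
$\nu\neq0$. Thus $c=c(t)$ is independent of $t$, and $\xi=cE$ by $(*)$.

Suppose next that $X=\Chow_{k,d}(\P)$. There is an admissible component
$M_0$, for instance one containing an integral hypersurface of degree
$d$ in $L_{k+1}$. By the previous case we may subtract a multiple of
$E$ and assume that $\xi$ is zero on $M_0$. Since $v\in M_0$, all
functions in $\xi(\O(U))$ vanish at $v$. Let $M$ be any component, fix
$t$, and let $c_l=\xi(y_{r,l})$ be the constants given on $M$ by Lemma
\ref{lem:key}. The power sums of the $y_{r,l}$ belong to $\O(U)$, and on
$M\cap U$ we have
$$\xi^b\Big(\sum_l y_{r,l}^b\Big)=b!\sum_l c_l^b\qquad
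\text{for all } b\geq1.$$
Evaluating at $v\in M$ we find that all power sums of the $c_l$ vanish.
So $c_l=0$ for all $l$, and $\xi$ is zero on $M$ by $(*)$.
\end{proof}

\section{Isomorphisms of families of cycles}
\label{sec:chow}
Proposition \ref{prop:vf} will be used in the following way.

\begin{remark}\label{rem:two}
Let $\f:X\to X'$ be an isomorphism between parameter spaces for
$\P^r$ and $\P^{r'}$, with $\Aut^0(X)=\PGL_{r+1}$ and
$\Aut^0(X')=\PGL_{r'+1}$. Then $\f$ induces an isomorphism of these
algebraic groups. Hence $r=r'$, and we can identify $\P^{r'}$ either with
$\P$ or with the dual space $\P^\vee$ so that $\f$ becomes
$G$-equivariant. In the second case we call $\f$ a {\em duality}. Note
that $\lambda_{r-1}$ acts on $\P^\vee$ as a subgroup of type
$\lambda_0$, with the hyperplane $p^\perp$ in the role of $\Lambda_0$.
\end{remark}

\begin{lemma}\label{lem:dual}
Suppose that $X$ and $X'$ are both normalizations of admissible families
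of cycles, or both normalizations of admissible families of subschemes,
or both equal to a Chow variety as in Theorem \ref{B}. Then there is no
duality $\f:X\to X'$.
\end{lemma}
\begin{proof}
Assume there is one. Choose $m\in X$ such that $\f(m)$ represents an
integral subvariety $Y'\subset\P^\vee$ of degree at least two. In the
case of subschemes choose $m$ general, so that it is integral too. Let
$S\subseteq\P$ be the linear span of $|m|$.

Let $y\in|m|$ and take $h\in G$ with $hy=p$. By Lemma \ref{lem:proj},
$h\notin R_{r-1}(m)$. By Remark \ref{rem:finite} and Lemma
\ref{lem:cone}, applied in $\P^\vee$, we get $hY'\subset p^\perp$, that
is, $Y'\subset y^\perp$. Hence $Y'\subseteq S^\perp$.

The subgroup of $G$ fixing $S$ pointwise is connected. It fixes $m$, and
so it preserves $Y'$. Since it acts transitively on $S^\perp$, we
conclude that $Y'=S^\perp$ is linear, a contradiction.
\end{proof}

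\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Let $\f$ be an isomorphism as in Theorem \ref{A}, or an automorphism as
in Theorem \ref{B}. By Proposition \ref{prop:vf}, Remark \ref{rem:two}
and Lemma \ref{lem:dual}, after composing with a projectivity we may
assume that $\f$ is an equivariant isomorphism between spaces of cycles
in $\P$. By Remark \ref{rem:finite} and Lemma \ref{lem:proj} we have
$|\f(m)|=|m|$ for every $m$. On a dense open set both $m$ and $\f(m)$
are reduced cycles, and hence they are equal. So source and target
coincide, and $\f$ is the identity. The assertions on the families
themselves follow, since isomorphisms lift to normalizations.
\end{proof}

Applying Theorem \ref{A} to orbit closures we get:

\begin{corollary}
Two integral subvarieties of $\P^r$ of degree and codimension at least
two are projectively equivalent if and only if the closures of their
orbits in the Chow varieties are isomorphic as abstract varieties.
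\end{corollary}

\begin{example}\label{ex}
None of the conditions in the definition of an admissible family can be
dropped from Theorem \ref{A}. Degree one and codimension one were
discussed in the Introduction. For integrality, let $M_1$ and $M_2$ be
the families of lines and of conics in $\P^3$. The sum map
$M_1\times M_2\to\Chow_{1,3}(\P^3)$ is finite and birational onto its
image. So the normalization of the image is $M_1\times\hM_2$, on which
$\PGL_4\times\PGL_4$ acts faithfully.
\end{example}

\section{Isomorphisms of families of subschemes}
\label{sec:hilb}
For a subscheme the inclusion in Lemma \ref{lem:proj} may be strict,
because the flat limit also depends on the postulation of the fibers of
the projection. We show that the divisors produced in this way cannot be
mistaken for the incidence divisor of another variety, unless that
variety is covered by lines.

\begin{proposition}\label{prop:hilb}
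Let $Y\neq Y'$ be integral subschemes of $\P$ with
$\dim Y\leq\dim Y'=j$, where $1\leq j\leq r-2$. If $R_j(Y)=R_j(Y')$, then
$Y'$ is covered by lines.
\end{proposition}
\begin{proof}
Let $a=r-j-1=\dim\Lambda_j$, and consider
$$D=\{h\in G:\ hY'\cap\Lambda_j\neq\emptyset\},\qquad
O=\{h\in G:\ hY\cap\Lambda_j=\emptyset\}.$$
Then $D$ is a prime divisor, and we denote by $\eta$ its generic point.
A general $a$-plane through a point of $Y'\setminus Y$ misses $Y$, so
$\eta\in O$. By Lemma \ref{lem:proj}, $D$ is disjoint from
$R_j(Y')=R_j(Y)$.

Let $\pi:O\times Y\to O\times L_j$ be the finite morphism which sends
$(h,y)$ to $h$ and the projection of $hy$ from $\Lambda_j$. Put
$\mathcal A=\pi_*\O_{O\times Y}$. For $i\geq0$ define
$\mathcal F_i\subseteq\mathcal A$ by requiring that $\mathcal F_i(i)$ is
the subsheaf of $\mathcal A(i)$ generated by the forms of degree $i$ on
$\P$, and put $\mathcal F_{-1}=0$. On the chart $x_l\neq0$ of $L_j$, the
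sheaf $\mathcal F_i$ is spanned by the monomials of degree at most $i$ in
$x_{j+1}/x_l,\ldots,x_r/x_l$. So the Rees algebra
$$\mathcal R=\bigoplus_{i\geq0}\mathcal F_is^i\subseteq\mathcal A[s]$$
is generated there by $s$ and $sx_{j+1}/x_l,\ldots,sx_r/x_l$. Its
spectrum is finite over $\A^1\times O\times L_j$, and it is a closed
subscheme of $\A^1\times O\times\P$ with fiber $\lambda_j(s)hY$ for
$s\neq0$.

\begin{claim}
For some $i\geq0$ the sheaf $\mathcal A/\mathcal F_i$ has an associated
point lying over $\eta$.
\end{claim}
\begin{proof}[Proof of the Claim]
Otherwise all these sheaves, as well as $\mathcal A$, are torsion free
over the discrete valuation ring $\O_{G,\eta}$. Then so is
$\mathcal R/s\mathcal R=\bigoplus\mathcal F_i/\mathcal F_{i-1}$, which is
therefore flat over it. Since $s$ is not a zero divisor on $\mathcal R$,
the local criterion shows that $\mathcal R$ is flat over $\A^1\times O$
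at all points over $(0,\eta)$. By properness it is flat over a
neighborhood of $(0,\eta)$. So the general point of $D$ lies in
$R_j(Y)$, a contradiction.
\end{proof}

Let $\mathbb G$ be the Grassmannian of $(a+1)$-planes in $\P$, and let
$\mathbb G^\circ$ be the open set of planes $\Pi$ such that $\Pi\cap Y$
is finite. The universal intersection
$\rho:\mathcal Y\to\mathbb G^\circ$ is a finite morphism. Let
$\mathcal Q_i$ be the cokernel of
$$H^0(\P,\O(i))\otimes\O_{\mathbb G^\circ}\longrightarrow
\rho_*\O_{\mathcal Y}(i).$$
The map
$$q:G\times L_j\to\mathbb G,\qquad
q(h,t)=h^{-1}\langle\Lambda_j,t\rangle,$$
is smooth with irreducible fibers, and it sends $O\times L_j$ into
$\mathbb G^\circ$. Over $O\times L_j$ the base change of $\rho$ is
$\pi$. Hence
$$(\mathcal A/\mathcal F_i)(i)\cong q^*\mathcal Q_i.$$
By flatness of $q$, every associated point of this sheaf is the generic
point of $q^{-1}(Z)$ for some irreducible closed $Z\subseteq\mathbb G$.
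By the Claim there is such a $Z$ for which $q^{-1}(Z)$ projects onto
$D$. In other words:
\begin{itemize}
\item[(a)] if $\Pi\in Z$, every hyperplane of $\Pi$ meets $Y'$;
\item[(b)] every $a$-plane meeting $Y'$ is contained in some $\Pi\in Z$.
\end{itemize}

Let $y$ be a smooth point of $Y'$ and let $\Lambda$ be a general
$a$-plane through $y$. Since $a+j=r-1$, the scheme $\Lambda\cap Y'$ is
the reduced point $y$. By (b), $\Lambda$ is a hyperplane in some
$\Pi\in Z$. By (a), $\Pi\cap Y'$ is not finite, so it contains an
integral curve. This curve meets the hyperplane $\Lambda$ of $\Pi$ in
the reduced point $y$, and therefore it is a line through $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The cycle map sends $\hM$ birationally onto the normalization $\hW$ of an
admissible family of cycles. By Theorem \ref{blanchard} and Proposition
\ref{prop:vf} we obtain an injective homomorphism
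$\Aut^0(\hM)\to\Aut^0(\hW)=G$, which is the identity on $G$. This proves
(i).

Let $\f:\hM\to\hM'$ be an isomorphism as in (ii). By (i), Remark
\ref{rem:two} and Lemma \ref{lem:dual}, we may assume that both families
lie in $\Hilb(\P)$ and that $\f$ is equivariant. Let $Y$ be a general
member of $M$ and $Y'=\f(Y)$. Replacing $\f$ by its inverse if
necessary, we have $\dim Y\leq\dim Y'$. By Remark \ref{rem:finite},
$R_j(Y)=R_j(Y')$ for all $j$. As $Y'$ is not covered by lines,
Proposition \ref{prop:hilb} gives $Y=Y'$. Hence $M=M'$ and $\f$ is the
identity.
\end{proof}

\section{Isomorphisms of families of stable maps}
\label{sec:maps}
We end with Kontsevich spaces. Here Lemma \ref{lem:proj} recovers the
image of a map, and it remains to recover the markings. We say that a
stable map $m=(C,p_1,\ldots,p_n,f)$ of degree $d\geq2$ is
{\em transverse} to a hyperplane $H$ if $f^{-1}(H)$ consists of $d$
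distinct smooth unmarked points of $C$. This is an open condition on
$m$.

\begin{lemma}\label{lem:comb}
If $C$ is smooth, then $R_0(m)$ is the set of $h\in G$ such that $hm$ is
transverse to $\Lambda_0$.
\end{lemma}
\begin{proof}
Let $O$ be this dense open set, and write $hf=(f_0:\cdots:f_r)$. On
$\A^1\times O\times C$ the map $(f_0:sf_1:\cdots:sf_r)$ has base ideal
$(f_0,s)$, whose zero locus is \'etale over $\{0\}\times O$ and disjoint
from the markings. Blowing it up and stabilizing, we get a family of
stable maps over $\A^1\times O$. Hence $O\subseteq R_0(m)$.

For $s=0$ we obtain {\em combs}: a curve is contracted to the point
$L_0$, and $d$ unmarked tails attached to it are mapped isomorphically
onto lines joining $L_0$ to points of $\Lambda_0$. The set of combs is
closed, being the image of $\Mb_{g,n+d}\times\Lambda_0^d$. (If
$(g,n,d)=(0,0,2)$, the contracted curve and the first factor are
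omitted.) So for every $h\in R_0(m)$ the limit of $\lambda_0(s)hm$ is a
comb. Combs are transverse to $\Lambda_0$, and this condition is open
and invariant under $\lambda_0$. Therefore $h\in O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Since $M$ is an irreducible component, the markings of its general
member are general points of the domain. In particular $S_n$ preserves
$M$, and $G\times S_n$ acts faithfully on it.

We first show that $\Aut^0(\hM)=G$. Taking the image cycle gives a
morphism $c:\hM\to\hW$ onto the normalization of an admissible family
of cycles. Its general fiber is birational to $C^n$, so
$c_*\O_{\hM}=\O_{\hW}$. The evaluation maps $ev_i:\hM\to\P$ have the same
property, since the finite part of their Stein factorization is
equivariant, hence \'etale over $\P$. By Theorem \ref{blanchard} and
Proposition \ref{prop:vf} we get a homomorphism
$$\Aut^0(\hM)\longrightarrow\Aut^0(\hW)\times\Aut(\P)^n=G^{n+1}.$$
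It is injective, because $(c,ev_1,\ldots,ev_n)$ is birational onto its
image. An element $(h_0,\ldots,h_n)$ of its image preserves the
incidence between a curve and its $i$-th marked point. So $h_iY=h_0Y$
for general $Y\in W$, and $h_i=h_0$. This proves that $\Aut^0(\hM)=G$.

Let now $\f:\hM\to\hM'$ be an isomorphism between the normalizations of
two components as in the statement, made equivariant as in Remark
\ref{rem:two}. Let $m$ be a general point and $m'=\f(m)$.

By Lemma \ref{lem:proj} the complement of $R_{r-1}(m)$ in $G$ has
codimension $r-1\geq2$. If $\f$ were a duality, Lemma \ref{lem:comb}
would show that this complement contains a divisor, since the
hyperplanes tangent to a curve of degree at least two form a
hypersurface. So $\f$ is not a duality, and both $m$ and $m'$ are maps to
$\P$.

By Lemma \ref{lem:proj} they have the same image. Being birational, both
are the normalization $f:C\to|m|$, with markings $p_1,\ldots,p_n$ and
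$p'_1,\ldots,p'_{n'}$ respectively. All of these are mapped to smooth
points of $|m|$. By Lemma \ref{lem:comb}, $m$ and $m'$ are transverse to
the same hyperplanes. A general hyperplane through $f(p_i)$ cuts $d$
distinct points on $C$, and it is not transverse to $m$. It must
therefore contain some $f(p'_l)$, and by generality $p_i=p'_l$. By
symmetry the two sets of markings coincide. Since $M$ is irreducible,
the resulting bijection of the labels is the same on a dense set of
points $m$. Hence $M=M'$, and $\f$ is a permutation of the markings.
\end{proof}

\begin{thebibliography}{FMW}

\bibitem[BOR]{BOR} P. Belmans, G. Oberdieck, J. V. Rennemo,
{\em Automorphisms of Hilbert schemes of points on surfaces},
Trans. Amer. Math. Soc. 373 (2020), 6139--6156.

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula,
{\em Some theorems on actions of algebraic groups},
Ann. of Math. 98 (1973), 480--497.

\bibitem[BSU]{BSU} M. Brion, P. Samuel, V. Uma,
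{\em Lectures on the structure of algebraic groups and geometric
applications}, Hindustan Book Agency, 2013.

\bibitem[BM]{BM} A. Bruno, M. Mella,
{\em The automorphism group of $\Mb_{0,n}$},
J. Eur. Math. Soc. 15 (2013), 949--968.

\bibitem[CCM]{CCM} A. Casarotti, E. Corniani, A. Massarenti,
{\em Complete singular collineations and quadrics},
Int. Math. Res. Not. (2023).

\bibitem[Ch]{Ch} W.-L. Chow,
{\em On the geometry of algebraic homogeneous spaces},
Ann. of Math. 50 (1949), 32--67.

\bibitem[FMW]{FMW} H. Fang, A. Massarenti, X. Wu,
{\em Compactifications of spaces of symmetric matrices and pointed
Kontsevich spaces of isotropic Grassmannians}, arXiv:2603.05808.

\bibitem[FP]{FP} W. Fulton, R. Pandharipande,
{\em Notes on stable maps and quantum cohomology},
Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 45--96.

\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky,
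{\em Discriminants, resultants, and multidimensional determinants},
Birkh\"auser, 1994.

\bibitem[Gr]{Gr} M. Green, {\em Generic initial ideals},
in Six lectures on commutative algebra, Progr. Math. 166,
Birkh\"auser, 1998, 119--186.

\bibitem[KSZ]{KSZ} M. M. Kapranov, B. Sturmfels, A. V. Zelevinsky,
{\em Chow polytopes and general resultants},
Duke Math. J. 67 (1992), 189--218.

\bibitem[Ko]{Ko} J. Koll\'ar,
{\em Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Ma1]{Ma1} A. Massarenti,
{\em The automorphism group of $\Mb_{g,n}$},
J. London Math. Soc. 89 (2014), 131--150.

\bibitem[Ma2]{Ma2} A. Massarenti,
{\em On the biregular geometry of the Fulton--MacPherson
compactification}, Adv. Math. 322 (2017), 97--131.

\bibitem[MO]{MO} H. Matsumura, F. Oort,
{\em Representability of group functors, and automorphisms of algebraic
schemes}, Invent. Math. 4 (1967), 1--25.

\bibitem[Op]{Op} D. Oprea,
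{\em Tautological classes on the moduli spaces of stable maps to $\P^r$
via torus actions}, Adv. Math. 207 (2006), 661--690.

\bibitem[Sh]{Sh} V. Shein,
{\em Automorphisms of symmetric powers and motivic zeta functions},
arXiv:2211.13304.

\bibitem[Va]{Va} R. Vakil,
{\em Murphy's law in algebraic geometry: badly-behaved deformation
spaces}, Invent. Math. 164 (2006), 569--590.

\end{thebibliography}
\end{document}
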